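# Nucleation of staggered states at vanishing and positive renormalized tunneling in a shaken Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nucleation time of staggered states close to a zero of the renormalized tunneling rate $\bar J$, where Bogoliubov theory predicts that it diverges. From the driven many-body Schrödinger equation we prove a closed formula for the contrast in momentum space, with an error bound independent of the chain length. At large filling and fast driving, the nucleation time is finite at $\bar J=0$. Nucleation persists for $\bar J>0$, even when no Bogoliubov mode is unstable. The nucleation time remains finite up to an explicit positive threshold. The mechanism is a phase echo produced by drive-induced pair tunneling.

---

Shaking an optical lattice multiplies its tunneling rate by a Bessel function, and can thus cancel or reverse it [1,2]. After a reversal, a condensate at zero quasimomentum sits at the top of the band, and atoms gather at the zone edge in a staggered state [2,3]. Michon *et al.* [4] measured the time this takes and reproduced it with Truncated Wigner simulations. They interpreted it through the growth rate $\lambda=[-8\bar J(2\bar J+nU)]^{1/2}/\hbar$, where $n$ is the filling and $U$ the on-site interaction. They concluded that the nucleation time diverges at the zero of the Bessel function.

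Linear stability analysis [5,6] is still the standard theory of such processes, including in recent experiments [7,8]. It breaks down near the zero, because almost decoupled wells dephase before an unstable mode can grow. This dephasing has been observed [2,9] and is the first stage of collapse and revival [10]. Its tunneling corrections have been computed to second order in a static lattice, at the revival time [11]. To our knowledge, no controlled result exists for the nucleation time in this region.

In this article, we obtain that time on both sides of the zero, as a function of the three quantities varied in Ref. [4]: tunneling rate, density and driving frequency. We use neither the Truncated Wigner approximation nor an assumed effective Hamiltonian. All proofs are in the Supplementary Material.

We consider the homogeneous version of the model of Ref. [4], on a ring with an even number $L$ of sites:

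$$
H(t)=-J\sum_l\left(e^{-iK\cos\omega t}\,b_l^\dagger b_{l+1}+{\rm h.c.}\right)+\frac U2\sum_l n_l(n_l-1).\tag{1}
$$

Here $J,U>0$, $n_l=b_l^\dagger b_l$, and $\bar J=J\mathcal J_0(K)$. As in Ref. [4], the initial state $\psi_0$ is a product of coherent states, which we take with amplitude $\sqrt n\ge1$. For a real even weight with $|w(k)|\le2$, define

$$
D_w(t)=\frac1{nL}\sum_k w(k)\langle n_k\rangle_t,\qquad w_r=\frac1L\sum_k w(k)e^{ikr}.
$$

The *nucleation time* $t_{\rm n}$ is the first time at which $D_w$ becomes negative. Our main choice is $w={\rm sgn}\cos k$, for which we write $D$. Then $D<0$ means that the outer half of the zone holds more atoms than the inner half. For this weight $w_0=w_2=0$, and $w_1\to2/\pi$ as $L\to\infty$.

The natural variables are

$$
\tau=\frac{U\sqrt n\,t}{\hbar},\qquad \kappa=\frac{\bar J}{U},\qquad \gamma=\frac{J\sqrt n}{\hbar\omega},\qquad \Gamma=\beta\gamma^2,\qquad \beta=2\sum_{m\ge1}(-1)^{m+1}\frac{\mathcal J_m^2(K)}{m^2}.
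$$

The coefficient $\beta$ is positive at both borders of the first negative lobe of $\mathcal J_0$. At the first zero, $\beta\approx0.454$.

A qualitative picture is the following. Number fluctuations give the relative phase of two neighbouring wells a random velocity $v$, so their coherence $\langle e^{iv\tau}\rangle$ collapses. The drive also generates the pair tunneling $\beta UJ^2(\hbar\omega)^{-2}\,b_l^{\dagger2}b_{l+1}^2+{\rm h.c.}$, a known term of the high-frequency expansion [12,13]. Acting at time $s$, it adds a phase $-2vs$. For $s=\tau/2$ the total phase vanishes for every $v$, and a coherence reappears. This is the refocusing mechanism of the plasma wave echo [14]. Here the refocused coherence is negative, and it survives at $\bar J=0$.

To state the quantitative result, put $\eta=|\kappa|+\gamma^2$, $\epsilon=n^{-1/2}$, $\delta=U\sqrt n/\hbar\omega$ and $\Theta=1+\tau$.

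**Theorem.** *Fix $1/3<\alpha<1/2$ and $\Lambda>0$. There are constants $C$ and $L_0$, depending only on $\alpha$ and $\Lambda$, such that for $L\ge L_0$, $\eta\le1$, $\tau\le\eta^{-\alpha}$ and $Jt\le\Lambda\hbar$,*

$$
D_w=w_0+[w(0)-w_0]\,E(\tau)+2w_1\Pi(\tau)+2w_2\Gamma+R,\tag{2}
$$

*where $E(\tau)=e^{-2n(1-\cos\epsilon\tau)}$,*

$$
\Pi(\tau)=\kappa-\sqrt\pi\,\Gamma\tau+\frac{\sqrt\pi}{6}\kappa^2\tau^3,\tag{3}
$$

$$
|R|\le C\left[\eta e^{-\tau^2/5}+\kappa^2\Theta^2+\eta\gamma^2\Theta^3+\eta^3\Theta^5+\epsilon\eta\Theta^3+\gamma\delta\Theta^2\right].\tag{4}
$$

The function $E$ describes the collapse. The three terms of $\Pi$ are a plateau with the sign of $\bar J$, the pair echo, and an echo of two single-atom tunneling events. The bare ratio $J/U$ may be arbitrarily large.

We now take the limit

$$
\eta\to0,\qquad n\ge\eta^{-3},\qquad \mu=nU/\hbar\omega\ \text{ fixed},\tag{5}
$$

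with $K$ in a small neighbourhood of the first or second zero of $\mathcal J_0$. The condition on $Jt$ then holds automatically. Define

$$
\kappa_c=\Big(\frac{8\pi}{9}\Big)^{1/4}\Gamma^{3/4},\qquad \tau_c=\Big(\frac{9}{2\pi\Gamma}\Big)^{1/4},\qquad \tau_0=\sqrt{\ln(1/\eta)},\qquad y=\frac{\kappa}{\kappa_c}.
$$

**Corollary.** *In the limit (5), uniformly in $L\ge L_0$, the contrast $D$ behaves as follows.*

*(i) For $\bar J\le0$,*

$$
\tau_{\rm n}^2=-\ln\left[2w_1\left(|\kappa|+\sqrt\pi\,\Gamma\tau_0\right)\right]+o(1).\tag{6}
$$

*(ii) For $0<y\le y_0$, with $y_0<1$ fixed,*

$$
\tau_{\rm n}=[1+o(1)]\max\left\{\tau_0,\ \frac{2\tau_c}{y}\sin\left(\tfrac13\arcsin y^2\right)\right\}.\tag{7}
$$

*(iii) For $y\ge y_1$, with $y_1>1$ fixed, $D>0$ for all $\tau\le\eta^{-\alpha}$.*

The first consequence concerns the dependence on $\bar J$. Equation (6) gives $\lambda t_{\rm n}\to0$, so the law $t_{\rm n}\propto|\bar J|^{-1/2}$ fails near the zero. At the zero itself,

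$$
t_{\rm n}\simeq\frac{\hbar}{U\sqrt n}\left[\ln\frac{(\hbar\omega)^2}{nJ^2}\right]^{1/2}.
$$

Within our time window, the boundary of nucleation lies at the positive value $\bar J_c=U\kappa_c\approx1.29\,U\Gamma^{3/4}$. As this boundary is approached, Eq. (7) tends to the finite value $\tau_c$.

The second consequence concerns density and frequency. For $\Gamma\tau_0\ll\kappa\ll\kappa_c$, Eq. (7) reduces to

$$
t_{\rm n}\simeq\frac{\hbar\bar J\,(\hbar\omega)^2}{\sqrt\pi\,\beta J^2U^2n^{3/2}} .
$$

The nucleation time thus depends on $\omega$ at fixed $\bar J$. The time-averaged Bose-Hubbard model, which our proof covers with $\gamma=0$, has no such dependence and has $\bar J_c=0$. A time-dependent Bogoliubov analysis also misses the effect. We show that every mode $k\neq0$ of the driven condensate is linearly stable when $\bar J\ge0$ and $4\bar J+2nU<\hbar\omega$. For $\mu<1/2$, the nucleation in (ii) therefore occurs without any dynamical instability.

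Finally, we consider the detection windows of Ref. [4]. They compare $|k|<\pi/2$ with $\pi/2<|k|<3\pi/2$ under an envelope $e^{-k^2a^2}$, with $a$ in units of the lattice spacing. Folding them into one zone gives $w(0)=1$ and, for large $L$,

$$
w_0=\frac{2\,{\rm erf}(\pi a/2)-{\rm erf}(3\pi a/2)}{2\sqrt\pi\,a}.
$$

Whenever $w_0<0$, Eq. (2) yields $\tau_{\rm n}=[\ln(1+1/|w_0|)]^{1/2}+O(\eta)$ in the limit (5). Taking for $a$ the Wannier width of Ref. [4], $a\approx0.177$, we find $w_0\approx-0.24$ and $\tau_{\rm n}\approx1.28$. With these windows, dephasing alone meets the criterion in a finite time. This is why we use balanced windows in the Corollary.

These results have three limitations:

- The staggered excess is small. At $\bar J=0$ it reaches the order $\Gamma^{1-\alpha}$ within the proven window, and we make no claim about later times.
- The trap, the transverse motion and thermal fluctuations are not included.
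- With $J/h\approx35$ Hz and a few thousand atoms per well, $\Gamma$ is of order one at the 1.5 kHz drive of Ref. [4]. The pair term is then not negligible, but a quantitative test of Eqs. (6) and (7) requires faster driving or a deeper lattice.

In summary, we have derived the nucleation time across the zero of the renormalized tunneling rate, with errors controlled uniformly in the system size. The expected divergence is replaced by a finite crossover, followed by a range of positive $\bar J$ in which an echo creates the staggered excess. Extending the analysis to $\Gamma\sim1$ and to trapped gases remains open.

---

# Supplementary material

Sections I to IV prove the Theorem. Section V proves the Corollary and the stability statement. We set $\hbar=1$, fix the final time $\tau$, and use $s\in[0,\tau]$ as the running time. In Secs. I to IV, constants depend only on $\alpha$ and $\Lambda$ unless they carry an index. The hypotheses imply $\eta\Theta^2\le4$ and $\gamma\Theta\le2$.

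No domain questions arise. The total atom number is conserved and Poisson distributed, and each number sector is finite dimensional.

## I. Removal of the micromotion

Let $a_l=\epsilon b_l$ and $x_l=\epsilon(n_l-n)$, so that $a_l^\dagger a_l=1+\epsilon x_l$. Write $\mathcal L_QX=(i/\epsilon)[Q,X]$. After dropping a function of the total atom number, the Schrödinger equation reads

$$
i\epsilon\,\partial_s\psi=\left[H_0+\kappa T+(\gamma/\delta)Z'(s/\delta)\right]\psi ,
$$

where

$$
H_0=\tfrac12\sum_lx_l^2,\qquad T=-\sum_l(a_l^\dagger a_{l+1}+{\rm h.c.}),\qquad Z(\sigma)=-\sum_l\left(\chi(\sigma)a_l^\dagger a_{l+1}+{\rm h.c.}\right),
$$

$$
\chi(\sigma)=\int_0^\sigma\left(e^{-iK\cos\sigma'}-\mathcal J_0\right)d\sigma'=2\sum_{m\ge1}(-i)^m\mathcal J_m\frac{\sin m\sigma}{m}.
$$

With $\langle\cdot\rangle_\sigma$ denoting the average over a period, we have $|\chi|\le2\pi$, $\langle\chi\rangle_\sigma=0$ and $\langle\chi^2\rangle_\sigma=-\beta$.

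On the ring, $T$, all $Z(\sigma)$ and all $n_k$ commute. Put $W=e^{-i\gamma Z(s/\delta)/\epsilon}$. The state $\tilde\psi=W^\dagger\psi$ starts from $\psi_0$, is translation invariant, and has the same momentum distribution as $\psi$. Its Hamiltonian is exactly

$$
\tilde H=\kappa T+\tfrac12\sum_l(W^\dagger x_lW)^2 .
$$

Since $\mathcal L_Za_l=i\epsilon(\chi a_{l+1}+\chi^*a_{l-1})$, the exponential series gives

$$
W^\dagger x_lW=x_l+\gamma f_l+\epsilon\gamma^2g_l,\qquad f_l=j_l-j_{l-1},\qquad j_l=i\chi a_l^\dagger a_{l+1}+{\rm h.c.}
$$

Here $g_l$ is a combination of products $a^\dagger_{l'}a_{l''}$ whose coefficients have a bounded sum of moduli. Indeed, each further application of $\mathcal L_Z$ multiplies that sum by at most $8\pi\epsilon$. Hence

$$
\tilde H=H_0+V+F(s/\delta)+H_R(s/\delta),\qquad V=\kappa T+\frac{\gamma^2}2\sum_l\langle f_l^2\rangle_\sigma,\tag{S1}
$$

$$
F=\frac\gamma2\sum_l(x_lf_l+f_lx_l)+\frac{\gamma^2}2\sum_l\left(f_l^2-\langle f_l^2\rangle_\sigma\right).
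$$

The operator $F$ has zero mean, and $H_R$ collects the terms containing $g_l$.

We track errors with the following terms.

- A *word* is a product of letters $a_l$, $a_l^\dagger$, $x_l$ and $e^{iux_l}$, with $|u|\le\Theta$.
- An operator has *size* $O(A)$ if it is a sum or integral of words of bounded length whose coefficients have total modulus $O(A)$.
- A sum of all translates of an operator of size $O(A)$ that has no exponential letters has *strength* $O(A)$.

Thus $V$, $F$ and $H_R$ have strengths $O(\eta)$, $O(\gamma)$ and $O(\epsilon\gamma^2)$. We will perform only a bounded number of operations, so word lengths remain bounded.

Up to adjoints, the nonzero commutators between letters on one site are

$$
[a,a^\dagger]=\epsilon^2,\qquad[a,x]=\epsilon a,\qquad[a,e^{iux}]=(e^{iu\epsilon}-1)e^{iux}a.\tag{S2}
$$

With $\mathcal L_0=\mathcal L_{H_0}$, they give

$$
\mathcal L_0a=-i(x+\epsilon/2)a,\qquad e^{s\mathcal L_0}a=e^{-is(x+\epsilon/2)}a.\tag{S3}
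$$

Two rules follow.

1. The maps $\mathcal L_0$ and $e^{s\mathcal L_0}$, for $|s|\le\Theta$, multiply sizes by $O(1)$.
2. If $Q$ has strength $O(A)$, then $\mathcal L_Q$ multiplies sizes by $O(A\Theta)$. The factor $\Theta$ is absent for operators without exponential letters.

For the second rule, note that only a bounded number of translates of one word share a site with another word. Each commutator in (S2) is at most of order $\epsilon\Theta$.

## II. Bounds on the site occupancies

**Lemma.** *In the state $\tilde\psi(s)$, $\langle x_0^{2p}\rangle\le C_p$ for every positive integer $p$ and all $s\le\tau$.*

*Proof.* We first exclude very large occupancies. Let

$$
N_q(n_0)=b_0^qb_0^{\dagger q}=(n_0+1)\cdots(n_0+q).
$$

Consider a translation-invariant state evolving under a hopping of modulus $J'$ and any on-site interaction. The Cauchy-Schwarz inequality gives

$$
|\partial_t\langle N_q\rangle|\le2qJ'\sum_\pm\|b_0^{\dagger q}\psi\|\,\|b_0^{\dagger(q-1)}b_{\pm1}^\dagger\psi\|\le6qJ'\langle N_q\rangle .
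$$

The last step uses $N_{q-1}(n_0)(n_{\pm1}+1)\le N_q(n_0)+N_q(n_{\pm1})$. Initially,

$$
\langle N_q\rangle=\sum_j\binom qj\frac{q!}{j!}n^j\le(n+q)^q .
$$

We apply the differential inequality to the evolution (1). We then apply it to $W^\dagger$, which is a hopping evolution with $J't\le2\pi$. In $\tilde\psi$ this yields

$$
\langle n_0^q\rangle\le[c_1(n+q)]^q,\qquad c_1=e^{6(\Lambda+2\pi)}.
$$

Every fixed moment of $a_0^\dagger a_0$ is therefore bounded. Choosing $q=\lceil n\rceil$ in Markov's inequality also gives

$$
{\rm Prob}(n_0>3ec_1n)\le e^{-n}.\tag{S4}
$$

Next, $\partial_s\langle x_0^{2p}\rangle=\langle\mathcal L_{\tilde H-H_0}x_0^{2p}\rangle$. The operator on the right is a sum of words of total weight at most $C_p(|\kappa|+\gamma)$. Each contains at most $2p$ letters $x$ and at most four letters $a$ or $a^\dagger$. Such a word $X$ is a weighted shift in the Fock basis that changes each occupancy by at most four. Hence

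$$
|\langle X\rangle|\le C_p\Big\langle\Big(1+\sum|x_l|\Big)^{2p}\Big(1+\sum a_l^\dagger a_l\Big)^2\Big\rangle ,
$$

where the sums run over the sites of $X$.

Configurations with $n_l\le3ec_1n$ on all these sites contribute at most $C_p(1+\langle x_0^{2p}\rangle)$. The others contribute at most $C_pn^pe^{-n/2}$, by (S4), the Cauchy-Schwarz inequality and the moment bounds for $a^\dagger a$. Therefore

$$
|\partial_s\langle x_0^{2p}\rangle|\le C_p(|\kappa|+\gamma)\left(1+\langle x_0^{2p}\rangle\right).
$$

The initial Poisson moments of $x_0$ are bounded, and $(|\kappa|+\gamma)\tau\le2$. Gronwall's inequality concludes the proof. ∎

For any word $X$, the operator $X^\dagger X$ is diagonal in the Fock basis and is bounded by a polynomial in the $x_l$ of its sites. The Lemma thus shows that **an operator of size $O(A)$ maps $\tilde\psi(s)$ to a vector of norm $O(A)$**.

## III. Expansion of the atomic field

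Fix an integer $M\ge3/(1-2\alpha)$, so that $(\eta\Theta^2)^M=O(\eta^3)$. Define

$$
A_l^{(0)}(s)=e^{(\tau-s)\mathcal L_0}a_l,\qquad A_l^{(m)}(s)=\int_s^\tau e^{(s'-s)\mathcal L_0}\mathcal L_VA_l^{(m-1)}(s')\,ds',\qquad A_l=\sum_{m<M}A_l^{(m)} .
$$

By the two rules, $A_l^{(m)}$ has size $O((\eta\Theta^2)^m)$, while $A_l$ and $\partial_sA_l$ have size $O(1)$. Moreover, $A_l(\tau)=a_l$ and

$$
(\partial_s+\mathcal L_0+\mathcal L_V)A_l=\mathcal L_VA_l^{(M-1)}.
$$

We remove the oscillating term $F$ with the usual corrector of averaging theory. The operator $G(\sigma)=\int_0^\sigma F$ is periodic and has strength $O(\gamma)$. For $B_l=A_l-\delta\mathcal L_{G(s/\delta)}A_l$, the terms $\mathcal L_FA_l$ cancel, leaving

$$
(\partial_s+\mathcal L_{\tilde H})B_l=\mathcal L_VA_l^{(M-1)}+\mathcal L_{H_R}A_l-\delta\mathcal L_G\partial_sA_l-\delta\mathcal L_{\tilde H}\mathcal L_GA_l .\tag{S5}
$$

Because $\gamma\Theta$ and $\eta\Theta$ are bounded, $\mathcal L_{\tilde H}$ multiplies sizes by $O(1)$. The right side of (S5) therefore has size $O(\eta\Theta(\eta\Theta^2)^{M-1}+\epsilon\gamma^2\Theta+\gamma\delta\Theta)$. The difference $B_l-A_l$ has size $O(\gamma\delta\Theta)$.

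Let $\mathcal U(s)$ be the propagator of $\tilde H$. The derivative of $\mathcal U(s)^\dagger B_l(s)\tilde\psi(s)$ is obtained by applying (S5) to $\tilde\psi(s)$ and then the unitary $\mathcal U(s)^\dagger$. Integrating over $s$ and using Sec. II, we find for $\Phi_l=\mathcal U(\tau)^\dagger a_l\tilde\psi(\tau)$

$$
\|\Phi_l-A_l(0)\psi_0\|=O\left(\eta^3+\epsilon\gamma^2\Theta^2+\gamma\delta\Theta^2\right).\tag{S6}
$$

The contrast is $D_w=L^{-1}\sum_{l,l'}w_{l'-l}\langle\Phi_l,\Phi_{l'}\rangle$. The matrix $(w_{l'-l})$ has eigenvalues $w(k)$, so its norm is at most 2. Replacing $\Phi_l$ by $A_l(0)\psi_0$ therefore changes $D_w$ by no more than the order (S6), although $\sum_r|w_r|$ may grow with $L$. For the same reason, products of total order $M$ or higher contribute $O(\eta^3)$.

The Leibniz rule identifies the remaining products. Up to the error (S6),

$$
D_w=\sum_{m<M}\sum_rw_r\,\rho_r^{(m)},
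$$

$$
\rho_r^{(m)}=\int_{\tau>s_1>\dots>s_m>0}\big\langle\psi_0\big|\mathcal L_{V(s_m)}\cdots\mathcal L_{V(s_1)}e^{\tau\mathcal L_0}(a_0^\dagger a_r)\big|\psi_0\big\rangle,\tag{S7}
$$

where $V(s)=e^{s\mathcal L_0}V$. Number conservation and translation invariance give $\rho_0^{(0)}=1$ and $\rho_0^{(m)}=0$ for $m\ge1$. For $r\ne0$, Eq. (S3) gives $\rho_r^{(0)}=E(\tau)$.

Each term of $V$ involves at most three consecutive sites, so $A_l^{(m)}$ is supported within distance $2m$ of $l$. Since $\psi_0$ is a product state, $\rho_r^{(m)}$ takes a single value $\rho_\infty^{(m)}$ for $|r|>4M$. Choose $L_0=8M+4$. Using $\sum_rw_r=w(0)$, we get

$$
\sum_rw_r\rho_r^{(m)}=w(0)\rho_\infty^{(m)}+\sum_{|r|\le4M}w_r\left(\rho_r^{(m)}-\rho_\infty^{(m)}\right).\tag{S8}
$$

It thus suffices to estimate each $\rho_r^{(m)}$ separately.

## IV. Evaluation of the contrast

### A. Reduction to Gaussian integrals

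We use the rotor variables familiar from large-filling treatments [15], with an error estimate. The words in (S7) contain no bare letter $x$. Associate to each word the function obtained from $a_l\to e^{-i\varphi_l}$ and $a_l^\dagger\to e^{i\varphi_l}$, with real $x_l$ and Poisson bracket $\{\varphi_l,x_l\}=1$.

By (S2),

$$
\mathcal L_ae^{iux}=[-u+O(\epsilon u^2)]\,e^{iux}a,\qquad\mathcal L_aa^\dagger=i\epsilon .
$$

The corresponding Poisson brackets are $-ue^{iux}a$ and $0$, and the adjoint relations are analogous. The phases $e^{\pm is\epsilon/2}$ in (S3) are $1+O(\epsilon\Theta)$. Expand the nested commutator and the nested Poisson bracket by the Leibniz rule. The two expansions contain the same words, with coefficients differing in total by $O(\epsilon\eta^m\Theta^{m+1})$.

To take the expectation of a word, move every $a^\dagger$ to the left and every $a$ to the right. This produces phases $1+O(\epsilon\Theta)$ and extra words with coefficients $O(\epsilon^2)$. Since $a_l\psi_0=\psi_0$, what remains is

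$$
\prod_l\exp\left[n\left(e^{i\epsilon u_l}-1-i\epsilon u_l\right)\right]=e^{-|\mathbf u|^2/2}+O(\epsilon\Theta).
$$

Indeed, for $\epsilon|u|\le1$ each factor differs from $e^{-u^2/2}$ by $O(\epsilon|u|^3e^{-u^2/3})$. Otherwise the estimate is trivial. The leading term is the average over $\varphi=0$ and independent standard normal $x_l$.

With $\phi_l=\varphi_l-\varphi_{l+1}$ and $\Gamma'=\gamma^2\langle|\chi|^2\rangle_\sigma$, the function associated with $V$ is, up to a constant,

$$
\sum_{\mathbf q\ne0}v_{\mathbf q}e^{i\mathbf q\cdot\varphi}=2\sum_l\Big[-\kappa\cos\phi_l+\Gamma\cos2\phi_l-\Gamma\cos(\phi_l+\phi_{l-1})-\Gamma'\cos(\phi_l-\phi_{l-1})\Big].\tag{S9}
$$

Free evolution sends $\varphi$ to $\varphi+sx$. The bracket of $e^{i\mathbf q\cdot\varphi+i\mathbf u\cdot x}$ with $e^{i\mathbf q'\cdot(\varphi+sx)}$ is their product times $(\mathbf u-s\mathbf q)\cdot\mathbf q'$.

Put $s_0=\tau$ and $\mathbf q_0=\mathbf e_0-\mathbf e_r$, where the $\mathbf e_l$ are unit vectors. For $r\neq0$ and $1\le m<M$, we obtain

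$$
\rho_r^{(m)}=\sum_{\mathbf q_1,\dots,\mathbf q_m}\int_{\tau>s_1>\dots>s_m>0}\ \prod_{j=1}^m\Big[v_{\mathbf q_j}\sum_{i<j}(s_i-s_j)\,\mathbf q_i\cdot\mathbf q_j\Big]\,e^{-\frac12\left|\sum_{j=0}^ms_j\mathbf q_j\right|^2}+O(\epsilon\eta\Theta^3).\tag{S10}
$$

Only a bounded number of terms are nonzero, because each $\mathbf q_j$ must share a site with an earlier one.

The product in (S10) is $O(\eta^m\Theta^m)$, and the Gaussian has a bounded integral over $s_m$. The main term of order $m$ is therefore $O(\eta^m\Theta^{2m-1})$. In particular:

- the orders $m\ge3$ contribute $O(\eta^3\Theta^5)$;
- the second-order terms containing $\Gamma$ or $\Gamma'$ contribute $O(\eta\gamma^2\Theta^3)$.

### B. First order

The term $\mathbf q_1=-\mathbf q_0$ exists for $|r|=1,2$ and equals

$$
-2v_{\mathbf q_1}\int_0^\tau(\tau-s)e^{-(\tau-s)^2}ds=-v_{\mathbf q_1}\left(1-e^{-\tau^2}\right).
$$

By (S9), the prefactor $-v_{\mathbf q_1}$ is $\kappa$ for $|r|=1$ and $\Gamma$ for $|r|=2$.

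The term $\mathbf q_1=-2\mathbf q_0$ exists for $|r|=1$. It is the pair echo:

$$
-4\Gamma\int_0^\tau(\tau-s)e^{-(\tau-2s)^2}ds=-\sqrt\pi\,\Gamma\tau\,{\rm erf}\,\tau .
$$

In every other term, $\mathbf q_1$ is either a positive multiple of $\mathbf q_0$ or satisfies $(\mathbf q_0\cdot\mathbf q_1)^2\le\frac32|\mathbf q_1|^2$. The Gaussian is then at most $e^{-\tau^2/4}$. These terms, together with the errors from replacing $1-e^{-\tau^2}$ and ${\rm erf}\,\tau$ by 1, are $O(\eta e^{-\tau^2/5})$.

### C. Second order

It remains to treat the terms proportional to $\kappa^2$, in which $\mathbf q_1$ and $\mathbf q_2$ are signed bond vectors.

If $\mathbf q_1$ and $\mathbf q_2$ are linearly independent, the Gaussian has a bounded integral over $(s_1,s_2)$. The term is then $O(\kappa^2\Theta^2)$. If they are parallel to each other but not to $\mathbf q_0$, the Gaussian is at most $e^{-3\tau^2/4}$, and the term is $O(\kappa^2)$.

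Otherwise $|r|=1$, and $\mathbf q_1,\mathbf q_2\in\{\pm\mathbf q_0\}$. There are three cases.

- For $\mathbf q_1=\mathbf q_0$, the Gaussian is at most $e^{-\tau^2}$.
- For $\mathbf q_1=-\mathbf q_2=-\mathbf q_0$, it equals $e^{-(\tau-s_1+s_2)^2}$. Its double integral is bounded, since $\tau-s_1$ and $s_2$ are both nonnegative. The term is $O(\kappa^2\Theta^2)$.
- For $\mathbf q_1=\mathbf q_2=-\mathbf q_0$, the term is

$$
4\kappa^2\int_0^\tau ds_1(\tau-s_1)^2\int_0^{s_1}ds_2\,e^{-(\tau-s_1-s_2)^2}=\frac{\sqrt\pi}6\kappa^2\tau^3+O(\kappa^2\Theta^2).
$$

In the last line, the inner integral is $\frac{\sqrt\pi}2[{\rm erf}(\tau-s_1)-{\rm erf}(\tau-2s_1)]$. It differs from $\sqrt\pi\,\mathbf 1_{s_1>\tau/2}$ by a function of bounded $L^1$ norm.

Within the error (4), the sum $\sum_m\rho_r^{(m)}$ thus equals $E+\Pi$ for $|r|=1$, $E+\Gamma$ for $|r|=2$, and $E$ for $|r|\ge3$. Inserting this into (S8) and adding the error (S6) proves the Theorem. ∎

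## V. Parameter ranges for nucleation

### A. Nucleation time

We first check the sign of $\beta$. At a zero of $\mathcal J_0$, $\sum_{m\ge1}\mathcal J_m^2=1/2$. At the first zero, $\mathcal J_1^2>0.26$, while the even terms of $\sum_m\mathcal J_m^2/m^2$ total at most $1/8$. At the second, $\mathcal J_1^2>0.11$ and $\mathcal J_2=2\mathcal J_1/K$, so the even terms total at most $\mathcal J_1^2/K^2+1/32<\mathcal J_1^2$. Hence $\beta$ is bounded below by a positive constant near both zeros.

In the limit (5), we have $\epsilon\le\eta^{3/2}$, $\delta=\mu\epsilon$ and $Jt=\gamma\tau/\mu\le1/\mu$. The Theorem applies with $\Lambda=1/\mu$, and $\eta\Theta^2\to0$ uniformly for $\tau\le\eta^{-\alpha}$.

Fix a small $\xi>0$. For $\tau\le(1-\xi)\tau_0$, we have $E\ge e^{-\tau^2}\ge\eta^{(1-\xi)^2}$, whereas $\Pi$ and $R$ are $O(\eta\tau_0)$. Thus $D>0$ in this range.

For $\tau_0/2\le\tau\le\eta^{-\alpha}$, put

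$$
\Sigma=|\kappa|+\Gamma\tau+\kappa^2\tau^3\ge c\eta ,
$$

where $c$ denotes a positive constant. Each term of (4) is $o(\Sigma)$:

- the first, fifth and sixth terms are $o(\eta)$;
- the second is $o(\kappa^2\tau^3)$;
- the third is $o(\Gamma\tau)$;
- the fourth is $O(\eta\Theta^2)(\kappa^2+\gamma^4)\Theta^3=o(\Sigma)$.

Since also $\epsilon^2\tau^4\to0$, we obtain

$$
D=[1+o(1)]e^{-\tau^2}+2w_1\Pi+o(\Sigma).\tag{S11}
$$

*Case (i).* For $\tau\le2\tau_0$, the cubic term of $\Pi$ is $o(|\kappa|)$. Thus $D$ has the sign of

$$
[1+o(1)]e^{-\tau^2}-2w_1\left(|\kappa|+\sqrt\pi\,\Gamma\tau\right).
$$

The last bracket lies between $c\eta$ and $C\eta\tau_0$. The first sign change therefore occurs at $\tau=[1+o(1)]\tau_0$. Substituting this value into the bracket and taking logarithms gives Eq. (6).

For $\kappa>0$, put $z=y\tau/\tau_c$. The definitions of $\kappa_c$ and $\tau_c$ give

$$
\frac{y\Pi}{\kappa_c}=y^2-\tfrac12(3z-z^3),\qquad\frac{y\Sigma}{\kappa_c}\asymp y^2+z+z^3,\tag{S12}
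$$

where $\asymp$ means equality up to constant factors.

*Case (ii).* The first positive root of $\Pi$ is $z_+=2\sin(\frac13\arcsin y^2)\asymp y^2$. Choose $z_1<1$ above all values of $z_+$ for $y\le y_0$. On $[0,z_1]$, the slope of $3z-z^3$ is bounded below by a positive constant. Hence, with $c$ depending on $\xi$ and $y_0$,

$$
\Pi\ge c\Sigma\ \text{ for }z\le(1-\xi)z_+,\qquad\Pi\le-c\Sigma\ \text{ for }(1+\xi)z_+\le z\le z_1 .
$$

Let $\tau_*=\max(\tau_0,\tau_cz_+/y)$. The first inequality, with (S11) and the early-time bound, gives $D>0$ up to $(1-\xi)\tau_*$.

Now take $\tau=(1+\xi)\tau_*$. Then $e^{-\tau^2}=o(\eta)$. Also $z\le z_1$ for small $\xi$, because $\tau_0/\tau_c\to0$. This time lies in the window of the Theorem, since $\eta\le C\Gamma^{3/4}$ implies $\tau_c\le C\eta^{-1/3}$. The second inequality thus gives $D<0$. Since $\xi$ is arbitrary, Eq. (7) follows.

*Case (iii).* The inequality of arithmetic and geometric means gives $\frac32z\le y^{-4/3}(y^2+\frac12z^3)$. For $y\ge y_1>1$, Eq. (S12) then implies $\Pi\ge c\Sigma$ at all times. By (S11) and the early-time bound, $D>0$ throughout the window. ∎

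### B. Stability of the Bogoliubov modes

We use the classical rotation argument for periodic Hamiltonian systems. Linearize the mean-field equation of (1) about the uniform condensate. The part of the dispersion that is odd in $k$ contributes only a phase. The quadratures of the pair $\pm k$ then obey

$$
\dot X=e_k(t)Y,\qquad\dot Y=-[e_k(t)+2nU]X,\qquad e_k(t)=2J(1-\cos k)\cos(K\cos\omega t).
$$

The function $e_k$ has period $\pi/\omega$ and mean $2\bar J(1-\cos k)$. The clockwise polar angle $\vartheta$ of a real solution satisfies

$$
\dot\vartheta=e_k+2nU\cos^2\vartheta .
$$

Suppose $k\ne0$, $\bar J\ge0$ and $4\bar J+2nU<\omega$. Over one period, $\vartheta$ advances by less than $\pi$. The advance is strictly positive, since it could vanish only if $\cos\vartheta\equiv0$, which would force $e_k\equiv0$.

The one-period propagator therefore has no real eigenvector. Its determinant is one, so its eigenvalues are distinct and of modulus one. All solutions are bounded. ∎
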